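\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}[1]{\par\smallskip\noindent\textit{#1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{\textbf{Comment on the phenomenological universalities of growth: the exact accuracy of the class U$N$ at a given carrying capacity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Castorina, Delsanto and Guiot [1] classify growth processes through the system
\begin{equation}\label{sys}
\frac{dy}{d\tau}=ay,\qquad \frac{da}{d\tau}=-\varphi(a),\qquad y(0)=1,
\end{equation}
and call U$N$ the class in which $\varphi=b_1a+\dots+b_Na^N$. Biswas and Poria [2, 3] noticed that the normalization $b_1=a(0)=1$ of [1] excludes logistic growth. By freeing $b_1$ and setting $a(0)=b_1(1-1/K)$, they placed the logistic law and the law of West \textit{et al.} [4] in one quadratic class. Their curves tend to $[1+b_2(1-1/K)]^{1/b_2}$. The choice $a(0)=b_1(K^{b_2}-1)/b_2$ makes the limit equal to the carrying capacity $K$ for every $b_2$. With $b=b_2$, the class then consists of the case $p=1$ of
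\begin{equation}\label{fam}
\frac{dy}{d\tau}=b_1\,y\left[\frac{(K/y)^{b}-1}{b}\right]^{p}.
\end{equation}
Here $b=-1$ is logistic, $b=1/4$ is West-type, and $b=0$, where the bracket is $\ln(K/y)$, is Gompertzian.

These works identify particular laws inside the lowest classes. Many laws in use lie in no class, among them the hyper-Gompertz and generalized logistic laws with $p>1$ surveyed in [5]. To our knowledge, the error made in describing such a law by U$N$ has not been estimated. Here we show that the hierarchy approximates every saturating growth with declining specific growth rate, uniformly in time and with the exact carrying capacity. We also determine the optimal error in three cases.

Fix $K>1$ and put $L=\ln K$. A \emph{growth curve} is a continuous nondecreasing function $y$ on $[0,\infty)$ with $y(0)=1$, $y(\infty)=K$ and $\ln y$ concave. A \emph{law} is a continuous function $\varphi$ on an interval $[0,A]$, zero at $0$ and positive elsewhere, with $\int_0^A r\,dr/\varphi(r)=L$. It defines a growth curve by (\ref{sys}) with $a(0)=A$. Let $U_N(K)$ be the set of curves whose law is a polynomial of degree at most $N$, with any $A$. The best logarithmic error of the class is
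\begin{equation}
E_N(y)=\inf_{y_N\in U_N(K)}\ \sup_{\tau\ge0}\,\bigl|\ln y(\tau)-\ln y_N(\tau)\bigr| .
\end{equation}

The first case is that of an arbitrary growth curve.

\head{Theorem 1.} \emph{For every $N\ge2$,
\[
\frac{\ln K}{N+2}\le\sup_y E_N(y)\le\frac{\ln K}{N-1},
\]
where the supremum is over all growth curves with carrying capacity $K$.}

\medskip
The second case is that of a law analytic on $[0,A]$, for which $y$ approaches $K$ exponentially fast. Let $R$ be the supremum of the numbers $R'>1$ such that $\varphi$ continues analytically inside the ellipse with foci $0,A$ and sum of semiaxes $R'A/2$. Put $R=1$ if there is no such number.

\head{Theorem 2.} \emph{For every law, $\limsup_{N\to\infty}E_N^{1/N}=1/R$.}

\medskip
The third case, which is our main result, is that in which $K-y$ decays as a power of time. For a density $\rho\ge0$ on $[0,A]$ write
\[
h_\rho(z)=\int_0^A\ln\left|1-\frac zr\right|\rho(r)\,dr .
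\]
Put $\sigma=\varphi^{-1/2}$ and
\begin{equation}\label{M}
J=\int_0^A\sigma\,dr=\int_0^\infty\sqrt{-\frac{da}{d\tau}}\,d\tau,\qquad
M=\sup\left\{\int_0^A\rho\,dr:\ 0\le\rho\le\sigma,\ h_\rho\ge0\text{ on }[0,A]\right\}.
\end{equation}

\head{Theorem 3.} \emph{Let $\varphi$ be a law with $\varphi(s)\sim\kappa s^\alpha$ as $s\downarrow0$, where $\kappa>0$ and $1<\alpha<2$. Suppose that $\varphi(z)/z$ is analytic inside, and continuous on, a closed triangle that has a vertex at $0$ and contains $(0,A]$ in its interior. Then $0<M\le J<\infty$ and
\begin{equation}\label{main}
\lim_{N\to\infty}N^2E_N=\frac{M^2}{4}.
\end{equation}
If $\varphi(s)/s$ is nondecreasing, then $M=J$. For the law (\ref{fam}), with any real $b$ and any $p>1$,
\begin{equation}\label{explicit}
\lim_{N\to\infty}N^2E_N=
\begin{cases}
(p/|b|)\arccos^2(K^{b/2}), & b<0,\\
p\ln K, & b=0,\\
(p/b)\operatorname{arccosh}^2(K^{b/2}), & b>0.
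\end{cases}
\end{equation}}

Several ideas below come from approximation theory. Uniform approximation by reciprocals of polynomials was studied by Levin and Saff [6]; in our problem the reciprocal is integrated twice before the error is measured. The integral $J$ is familiar from the approximation of convex curves by polygons [7]. The use of the Borsuk--Ulam theorem in Lemma 1 follows Pinkus [8]. The constrained energy problem, and its connection with polynomials bounded on a discrete set, are due to Rakhmanov [9]; see also [10].

We also use three classical facts about real polynomials $P$ on $[0,A]$, with $\|\cdot\|$ the supremum norm.
\begin{itemize}
\item Markov's inequality [11]: $\|P'\|\le 2N^2\|P\|/A$ if $\deg P\le N$.
\item Bernstein's theorem [11]: the distance $d_N$ from a continuous function to the polynomials of degree $N$ satisfies $\limsup d_N^{1/N}=1/R$, with $R$ defined for that function as above.
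\item Luk\'acs' theorem [12]: if $P\ge0$ on $[0,X]$ and $\deg P\le2k$, then $P=F^2+s(X-s)G^2$ with real polynomials of degrees at most $k$ and $k-1$.
\end{itemize}
The letters $c,C$ denote positive constants, independent of $N$ and of running indices. We write $u\asymp v$ for $cv\le u\le Cv$.

\medskip
The calculation begins by replacing time with the specific growth rate. For a growth curve put
\[
\Phi(s)=\sup_{\tau\ge0}\,(\ln y(\tau)-s\tau),\quad s\ge0,\qquad\text{so that}\qquad \ln y(\tau)=\inf_{s\ge0}\,(\Phi(s)+s\tau).
\]
These two formulas show that $\sup|\ln y-\ln y_N|=\sup|\Phi-\Phi_N|$. The function $\Phi$ is continuous and convex, and decreases from $L$ to $0$. If $y$ has the law $\varphi(s)=s\psi(s)$, then $\Phi=\Phi_\psi$, where
\begin{equation}\label{Phi}
\Phi_\psi(s)=\int_0^A\left(1-\frac sr\right)_+\frac{dr}{\psi(r)} .
\end{equation}
Thus $\Phi''=w$, where $w=1/\varphi$ on $(0,A)$ and $w=0$ beyond $A$.

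Quantities belonging to a curve of $U_N(K)$ carry the subscript $N$. For $I=[s-l,s+l]$, let $\langle f\rangle_I$ be the mean of $f$ with weight $(l-|r-s|)_+$. Taking second differences gives
\begin{equation}\label{tent}
\bigl|\langle w-w_N\rangle_I\bigr|\le\frac{16}{|I|^2}\,\sup|\Phi-\Phi_N| .
\end{equation}
The following lemma constructs approximations whose error has a prescribed pattern of signs.

\head{Lemma 1.} \emph{Let $\Gamma$ be the boundary of a triangle containing $[0,A]$ in its interior. Let $\psi$ be analytic inside $\Gamma$, continuous up to $\Gamma$, and positive on $[0,A]$. Let $0=s_0<\dots<s_m=s_{m+1}=A$. There is a polynomial $P$ of degree at most $m$, positive on $[0,A]$, with the following properties.}

(i) \emph{The zeros of $e=\Phi_P-\Phi_\psi$ in $[0,A]$ are exactly $s_0,\dots,s_m$. The sign of $e$ alternates on the successive gaps and is negative on the last one.}

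(ii) \emph{There are points $\xi_j\in(s_{j-1},s_{j+1})$, $1\le j\le m$, such that, with $\omega(z)=\prod_j(z-\xi_j)$,
\[
|P-\psi|\le2C_\xi|\omega|\ \text{ on }[0,A],\qquad
C_\xi=\frac{|\Gamma|\,\max_\Gamma|\psi|}{\operatorname{dist}(\Gamma,[0,A])\,\min_\Gamma|\omega|}.
\]}

\pf{Proof.} For any $0\le\xi_1\le\dots\le\xi_m\le A$, let $H_\xi$ be the Hermite interpolant of $\psi$ at these points, of degree less than $m$. Hermite's formula
\[
\psi(s)-H_\xi(s)=\frac{\omega(s)}{2\pi i}\oint_\Gamma\frac{\psi(z)\,dz}{\omega(z)(z-s)}
\]
gives $|\psi-H_\xi|\le C_\xi|\omega|/2\pi$ on $[0,A]$. Put $P_\xi=H_\xi+C_\xi\omega$. This polynomial depends continuously on $\xi$ and obeys the bound in (ii), and $P_\xi-\psi$ has the sign of $\omega$. For $0<\eta<\min_{[0,A]}\psi$, the function
\[
g_\xi=\frac1{\max(P_\xi,\eta)}-\frac1\psi
\]
therefore has the sign of $-\omega$.

Given a unit vector $\zeta=(\zeta_0,\dots,\zeta_m)$, cut $[0,A]$ into consecutive pieces of lengths $A\zeta_0^2,\dots,A\zeta_m^2$. Let $\xi$ be the cutting points, and let $\chi_\zeta=\operatorname{sgn}\zeta_j$ on the $j$th piece. Define
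\[
e(s)=\int_0^A(1-s/r)_+\,\chi_\zeta(r)\,|g_\xi(r)|\,dr .
\]
The map $\zeta\mapsto(e(s_0),\dots,e(s_{m-1}))$ from the $m$-sphere to $\mathbb R^m$ is continuous and odd. By the Borsuk--Ulam theorem it vanishes at some $\zeta$.

For this $\zeta$, the derivative $e'$ vanishes at a point $t_j$ of each gap $(s_{j-1},s_j)$, and also at $t_{m+1}=A$. Since $e''=\chi_\zeta|g_\xi|/s$ is nonzero almost everywhere, it changes sign in each $(t_j,t_{j+1})$. It can do so only at the $m$ cutting points. Hence $\xi_j\in(t_j,t_{j+1})$ and $\chi_\zeta$ alternates. Replacing $\zeta$ by $-\zeta$ if necessary, we have $\chi_\zeta|g_\xi|=g_\xi$.

A further zero of $e$ in $(0,A)$, or a multiple one, would force one more sign change of $e''$. Near $A$ we have $e''<0$, and $e(A)=e'(A)=0$. Thus $e$ has the signs stated in (i).

It remains to remove $\eta$. The $P_\xi$ form a compact family, so $|P_\xi'|\le C$ on $[0,A]$ independently of $\eta$. If $P_\xi\le\eta$ at some point of $[0,A]$, then
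\[
\int_0^A\frac{dr}{\max(P_\xi,\eta)}\ge\int_0^{A/2}\frac{dr}{\eta+Cr}.
\]
The left side equals $\Phi_\psi(0)$, because $e(0)=0$, while the right side tends to infinity as $\eta\to0$. For small $\eta$ we therefore have $P_\xi>\eta$, and $P=P_\xi$ is the required polynomial.\done

In particular $\Phi_P(0)=\Phi_\psi(0)$. So if $s\psi(s)$ is a law, then $sP(s)$ defines a curve of $U_{m+1}(K)$.

\pf{Proof of Theorem 1.} Every growth curve has $\Phi(s)=\int(1-s/r)_+\,d\mu(r)$, where $d\mu=r\,d\Phi'(r)$ is a positive measure of mass $L$ on $(0,\infty)$. Conversely, every such measure gives a growth curve. The kernels $(1-s/r)_+$ are bounded by $1$ and are $1$-Lipschitz in $\ln r$. We may therefore truncate and smooth $\mu$, add a small constant density, approximate the reciprocal of the density by a polynomial, and renormalize, while changing $\Phi$ as little as we wish.

For the upper bound it thus suffices to treat $\Phi=\Phi_\psi$ with $\psi$ a positive polynomial. Apply Lemma 1 with $m=N-1$ and $\Phi(s_j)=L(1-j/m)$. Both $\Phi$ and $\Phi_P$ decrease, and they agree at every $s_j$. Hence they differ by at most $L/m$.

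For the lower bound, let $k=\lceil(N+1)/2\rceil$ and let $\eta>0$ be small. Take $\psi_*(r)=(r+\eta)\ln(1+1/\eta)/L$ on $[0,1]$. Let $\mu$ have mass $L/k$ at each point $\eta^{(i-1/2)/k}$, $1\le i\le k$. As $\eta\to0$, with $0<u<1$ fixed, $\Phi_{\psi_*}(\eta^u)$ tends to $Lu$. Away from its jumps, $\Phi(\eta^u)$ tends to the staircase that rises by $L/k$ at each $u=(i-1/2)/k$. So, given a small $\delta>0$, we can arrange that $\Phi-\Phi_{\psi_*}$ alternates in sign at $2k$ points of $(0,1)$, with modulus above $L/(2k)-\delta$.

Suppose $\sup|\Phi-\Phi_N|\le L/(2k)-\delta$. Then $e=\Phi_N-\Phi_{\psi_*}$ alternates at the same points. Also $e(0)=0$, and $e=e'=0$ at $\max(A_N,1)$. Hence $e''$ changes sign at least $2k\ge N+1$ times. But below $\min(A_N,1)$ it has the sign of the polynomial $\psi_*-\psi_N$, of degree at most $N-1$, and afterwards it keeps one sign. This allows at most $N$ changes, a contradiction. Since $2k\le N+2$, the bound follows.\done

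\pf{Proof of Theorem 2.} Let $1<R'<R$. Then $\psi=\varphi/s$ is analytic in the same ellipses as $\varphi$, and $\psi(0)>0$ because $L<\infty$. Bernstein's theorem gives $P$ of degree at most $N-1$ with $\|P-\psi\|=O(R'^{-N})$. Multiply $P$ by a constant $1+O(R'^{-N})$ so that $\Phi_P(0)=L$. Then (\ref{Phi}) gives $E_N=O(R'^{-N})$.

Conversely, suppose $\sup|\Phi-\Phi_N|\le q^N$ for all large $N$, with $q<1$. By (\ref{tent}), every interval of length $AN^{-3}$ in $[0,A]$ contains a point below $A_N$ at which $0<\varphi_N\le2\|\varphi\|$. Hence $A_N\ge A-AN^{-3}$, and Markov's inequality gives $\|\varphi_N\|\le C$ on $[0,A]$.

Let $D=\varphi_{N+1}-\varphi_N$. By Markov's inequality again, $|D|\ge\|D\|/2$ on an interval of length $cN^{-2}$ lying below $A$, $A_N$ and $A_{N+1}$. There $w_N-w_{N+1}$ has one sign and modulus at least $c\|D\|$. So (\ref{tent}) gives $\|D\|\le CN^4q^N$, and $\varphi_N$ converges uniformly at this rate.

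By (\ref{tent}), the limit is not identically zero and equals $\varphi$ wherever it is positive in $(0,A)$. By continuity it is $\varphi$. Bernstein's theorem now gives $R\ge1/q$.\done

We turn to Theorem 3. Put $\beta=1-\alpha/2\in(0,1/2)$. Then $\sigma\asymp r^{\beta-1}$, so $J<\infty$, and $\ln\sigma$ is a uniformly continuous function of $\ln r$. The densities $0\le\rho\le\sigma$ are bounded in $L^q$ for some $q>1$. Hence each $h_\rho$ is continuous on $\mathbb C$, with $h_\rho(0)=0$.

For $0<\gamma\le1/2$ and $0<s\le X$ we have
\begin{equation}\label{cot}
\int_0^X\ln\left|1-\frac sr\right|r^{\gamma-1}dr\ge\int_0^\infty\ln\left|1-\frac sr\right|r^{\gamma-1}dr=\frac\pi\gamma\,s^\gamma\cot\pi\gamma\ge0 .
\end{equation}
The left side increases with $s$ for $s>X$, so it is nonnegative for all $s$. In particular, a small multiple of $r^{-1/2}$ is admissible in (\ref{M}), and $M>0$.

\pf{Proof of the upper bound in (\ref{main}).} Let $\Gamma$ be the boundary of the triangle in the theorem, and let $\psi=\varphi/s$. We first find a density $0\le\nu\le\sigma$, with mass $M_0$ as close to $M$ as we wish, and a compact set $B\subset[0,A]$ such that
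\begin{equation}\label{band}
\nu=\sigma\ \text{ a.e. outside }B,\qquad h_\nu<\min_\Gamma h_\nu\ \text{ on }B .
\end{equation}
If $M=J$, take $\nu=\sigma$ and $B$ empty. Otherwise choose $M_0\in(M,J)$. Let $\nu$ minimize the energy $-\iint\ln|r-s|\,\nu(r)\nu(s)\,dr\,ds$ among the densities $0\le\nu\le\sigma$ of mass $M_0$. A minimizer exists because this set is weakly compact in $L^q$ and the energy is weakly continuous on it. Let $B$ be the support of $\sigma-\nu$.

The function $h_\nu$ is harmonic off the support of $\nu$ and tends to $+\infty$ at infinity. Its minimum over $\mathbb C$ is therefore attained at a point $r_*$ of that support, and at no point outside $[0,A]$. It is attained at every point of $B$: otherwise, moving a little mass from near $r_*$ to near such a point would lower the energy. Since $M_0>M$, the density $\nu$ is not admissible in (\ref{M}), so the minimum is less than $0=h_\nu(0)$. As $\Gamma$ meets $[0,A]$ only at $0$, this proves (\ref{band}).

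Fix a neighbourhood $V$ of $B$ in $[0,A]$ with $\sup_Vh_\nu<\min_\Gamma h_\nu$. It stays away from $0$.

Next we move the singularity off the interval. Let $n$ be large and $d=\exp(-n^{1/3})$. Put $\psi_d(z)=\lambda_d\psi(z+d)$, with $\lambda_d$ chosen so that $\Phi_{\psi_d}(0)=L$. The shape of the triangle gives
\begin{equation}\label{dist}
\operatorname{dist}(r,\Gamma)\ge cr\qquad(0<r\le A+d).
\end{equation}
By Cauchy's estimate $|\psi'(r)|\le C/r$, and so $|(1/\psi)'|\le Cr^{-3}$. Splitting the integral at $r=d^{1/4}$, we obtain
\[
\int_0^A\left|\frac1{\psi(r+d)}-\frac1{\psi(r)}\right|dr=O(d^{\beta/2}).
\]
Hence $\lambda_d\to1$ and $\sup|\Phi_{\psi_d}-\Phi|=o(n^{-2})$. Since $\psi(s)\sim\kappa s^{\alpha-1}$ with $\alpha>1$, we also have $\psi_d\ge(1-o(1))\psi$ uniformly on $(0,A]$. That is, $\Phi_{\psi_d}''\le(1+o(1))\sigma^2$.

Cut $[0,A]$ into $n$ intervals of equal $\nu$-mass. Cut it further at those points $A(1+\delta)^{-k}$, $k\ge0$, that exceed $d$, where $\delta>0$ is small and fixed. This gives $n+O(n^{1/3})$ cells. The first has length $O(d)$. On each of the others $\max\sigma\le(1+\theta)\min\sigma$, where $\theta\to0$ as $\delta\to0$. For small $\delta$, every cell that meets $B$ lies in $V$.

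In each cell $I$ mark the two points at distance $|I|/(2\sqrt2)$ from its centre. Apply Lemma 1 to $\psi_d$ and the contour $\Gamma-d$, with the marked points as $s_1,\dots,s_{m-1}$. We obtain a curve of $U_{m+1}(K)$, with $m=2n+O(n^{1/3})$. The error $e=\Phi_P-\Phi_{\psi_d}$ is positive between the two marked points of each cell and nonpositive elsewhere. We bound it on three kinds of cell.

\emph{The first cell.} Both functions decrease, and they agree at $0$ and at a marked point of the second cell, which is $O(d)$. Since $L-\Phi(s)=O(s^{2\beta})$, we have $e=o(n^{-2})$ here.

\emph{Any other cell $I$ that misses $B$.} Let $\Lambda$ be the linear function that agrees with $\Phi_{\psi_d}$, and hence with $\Phi_P$, at the two marked points. By convexity, $\Phi_P\le\Lambda$ between these points and $\Phi_P\ge\Lambda$ outside them. Together with the sign of $e$, this shows that $\Phi_P$ lies between $\Phi_{\psi_d}$ and $\Lambda$ on all of $I$. The remainder formula for linear interpolation and $\int_I\sigma=\int_I\nu\le M_0/n$ give
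\begin{equation}\label{sat}
|e|\le|\Phi_{\psi_d}-\Lambda|\le\frac{|I|^2}{16}\max_I\Phi_{\psi_d}''\le(1+o(1))\frac{(1+\theta)^2M_0^2}{16n^2}.
\end{equation}

\emph{A cell that meets $B$.} By Lemma 1(ii), the number of $\xi_j$ in $[0,s]$ is $(2n/M_0)\int_0^s\nu+O(n^{1/3})$, uniformly in $s$. Put $H(z)=\int\ln|z-r|\,\nu(r)\,dr=h_\nu(z)+H(0)$. We claim that, uniformly for $s\in[0,A]$ and $z\in\Gamma$,
\begin{equation}\label{pot}
\frac{M_0}{2n}\ln|\omega(s)|\le H(s)+o(1),\qquad \frac{M_0}{2n}\ln|\omega(z-d)|\ge H(z)-o(1).
\end{equation}
The first inequality follows by truncating the logarithm from below and using the weak convergence of the counting measures.

For the second, fix a small $t>0$. The sum over $\xi_j>t$ converges uniformly to the corresponding integral, because the kernel is uniformly continuous there. For the remaining points, (\ref{dist}) gives $|z-d-\xi_j|\ge c(\xi_j+d)$. At most $Cns^\beta+Cn^{1/3}$ of them lie in $[0,s]$, so partial summation gives
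\[
\frac1n\sum_{\xi_j\le t}\ln\frac1{c(\xi_j+d)}\le Ct^\beta\ln\frac1t+Cn^{-1/3}.
\]
Letting $t\to0$ proves (\ref{pot}).

By Lemma 1(ii), (\ref{dist}), (\ref{pot}) and the choice of $V$, we have $|P-\psi_d|\le Cd^{-1}\exp(-cn)$ on $V$. So $e''$ is exponentially small on $V$. Since $e$ has two zeros in the cell, $e$ is exponentially small there too.

Thus the bound (\ref{sat}) holds throughout. As $E_N$ is nonincreasing and $m+1\sim2n$, we get $\limsup N^2E_N\le(1+\theta)^2M_0^2/4$. Now let $\delta\to0$ and $M_0\to M$.\done

For the lower bound we need an admissible density that is slightly less singular than $\sigma$.

\head{Lemma 2.} \emph{For each $M'<M$ there are $\gamma\in(\beta,1/2)$ and a density $\rho\le\sigma$, of mass greater than $M'$, such that $\rho\asymp r^{\gamma-1}$ and $h_\rho(s)\ge cs^\gamma$ on $(0,A]$.}

\pf{Proof.} Take an admissible $\rho_0$ of mass greater than $M'$, and $c_0>0$ with $c_0r^{\beta-1}\le\sigma$. For small $t>0$, the density $\rho_1=(1-t)\rho_0+tc_0r^{\beta-1}$ still has mass greater than $M'$. Moreover $\rho_1\le\sigma$ and $\rho_1\asymp r^{\beta-1}$, and (\ref{cot}) gives $h_{\rho_1}(s)\ge cs^\beta$. Put $\rho=(r/A)^v\rho_1$ with $v>0$. Then
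\[
\left|(A/s)^vh_\rho(s)-h_{\rho_1}(s)\right|\le Cs^\beta\int_0^\infty\bigl|\ln|1-1/u|\bigr|\,|u^v-1|\,u^{\beta-1}du .
\]
The integral tends to $0$ with $v$, by dominated convergence. Take $v$ small and $\gamma=\beta+v$.\done

\pf{Proof of the lower bound in (\ref{main}).} Suppose it fails. Since $E_N$ is nonincreasing, there are $0<M'<M$ and infinitely many even $N$ for which some curve of $U_N(K)$ satisfies
\[
\sup|\Phi-\Phi_N|\le\frac{M'^2}{4N^2}.
\]
We show that suitable rescalings of $\varphi_N$ then converge to an entire function equal to $\kappa z^\alpha$, which is impossible.

Take $\rho$ from Lemma 2, with mass $M''>M'$. Put $n=N/2+1$, and cut $[0,A]$ into cells $I_j=[r_{j-1},r_j]$, $1\le j\le n$, of equal $\rho$-mass. With $S=r_1$, we have
\[
S\asymp n^{-1/\gamma},\qquad r_j\asymp Sj^{1/\gamma},\qquad |I_j|\asymp r_j/j .
\]
We claim that, uniformly in $j$,
\[
|I_j|\min_{I_j}\sigma\ge(1-o(1))M''/n .
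\]
For large $j$ this holds because $\rho\le\sigma$, and $\sigma$ is nearly constant on $I_j$ since $r_j/r_{j-1}=1+O(1/j)$. For bounded $j$ the left side is at least $cS^\beta$, which is much larger than $1/n$ since $\beta<\gamma$.

Fix $t>0$ with $(1-t)M''>M'$. Let $I_j'$ be the interval concentric with $I_j$ of length $(1-t)|I_j|$. For large $N$, (\ref{tent}) gives $\langle w_N\rangle_{I_j'}\ge c\min_{I_j}w$. So there are points $\xi_j\in I_j'$, all below $A_N$, with
\begin{equation}\label{nodes}
0<\varphi_N(\xi_j)\le Cr_j^\alpha,\qquad \xi_j\asymp r_j,\qquad \xi_{j+1}-\xi_j\ge cr_j/j .
\end{equation}
Apply Luk\'acs' theorem on $[0,\xi_n]$, and write $\widetilde G=(\xi_n-z)G$. This gives
\begin{equation}\label{luk}
\varphi_N(z)=F(z)^2+\frac{z\,\widetilde G(z)^2}{\xi_n-z},\qquad \deg F,\ \deg\widetilde G\le n-1 .
\end{equation}
By (\ref{nodes}), $|F(\xi_j)|\le Cr_j^{\alpha/2}$ and $|\widetilde G(\xi_j)|\le Cr_j^{(\alpha-1)/2}$ for all $j$. We recover $F$ and $\widetilde G$ from these values through the Lagrange polynomials
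\[
\ell_j(z)=\prod_{i\ne j}\frac{1-z/\xi_i}{1-\xi_j/\xi_i}.
\]
Fix $X>0$. For $|z|\le XS$ the product of the numerators is bounded by a constant $C_X$, since $\sum_i i^{-1/\gamma}<\infty$.

For the denominators put $f(r)=\ln|1-\xi_j/r|$, and let $f_i$ be its mean over $I_i$ with weight $\rho$. By Lemma 2,
\[
\sum_{i=1}^nf_i=\frac n{M''}\,h_\rho(\xi_j)\ge cj .
\]
The function $f$ decreases on $(0,\xi_j)$ and increases on $(\xi_j,\infty)$. Hence $f(\xi_i)\ge f_{i+1}$ for $i\le j-2$, and $f(\xi_i)\ge f_{i-1}$ for $i\ge j+2$. The only means not used in these comparisons are $f_1$, $f_j$ and $f_n$. Each is at most $C\ln(j+1)$, because $f(r)\le\ln(1+\xi_j/r)$. The remaining terms $f(\xi_{j\pm1})$ are at least $-C\ln(j+1)$, by (\ref{nodes}). Therefore $\sum_{i\ne j}f(\xi_i)\ge cj-C\ln(j+1)$, and
\[
|\ell_j(z)|\le C_X(j+1)^C\exp(-cj)\qquad(|z|\le XS).
\]
Summing Lagrange's formula gives $|F|\le C_XS^{\alpha/2}$ and $|\widetilde G|\le C_XS^{(\alpha-1)/2}$ on this disc. Since $\xi_n\to A$ and $S\to0$, (\ref{luk}) shows that the polynomials
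\[
Q_N(z)=S^{-\alpha}\varphi_N(Sz)
\]
are bounded on every disc, uniformly for large $N$. By Montel's theorem, a subsequence converges locally uniformly to an entire function $Q$.

On the other hand,
\[
S^{\alpha-2}\sup|\Phi-\Phi_N|=O(n^{2\beta/\gamma-2})\to0 .
\]
Applying (\ref{tent}) to $SI$, for any compact interval $I\subset(0,\infty)$, we obtain $\langle1/Q_N\rangle_I\to\langle1/(\kappa z^\alpha)\rangle_I$. As $Q_N>0$ on $I$, the limit $Q$ is not identically zero. On an interval where $Q>0$, it must equal $\kappa z^\alpha$. No entire function does so when $1<\alpha<2$. This contradiction proves (\ref{main}).\done

\pf{Proof of the remaining statements of Theorem 3.} If $h_\sigma\ge0$ on $[0,A]$, then $M=J$. If $\psi=\varphi/s$ is nondecreasing, then $\sigma=r^{-1/2}\psi^{-1/2}$ is a positive mixture of the densities $r^{-1/2}\mathbf 1_{(0,X)}$, $X\le A$. So $h_\sigma\ge0$ by (\ref{cot}) and the remark after it.

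For the law (\ref{fam}), let $u$ denote the bracket. It decreases from $u_0=(K^b-1)/b$ to $0$, and $du/d\ln y=-(1+bu)$. Hence
\[
a=b_1u^p,\qquad \psi(a)=b_1p\,u^{p-1}(1+bu),\qquad \sigma(a)\,da=\frac{\sqrt p\;du}{\sqrt{u(1+bu)}} .
\]
The hypotheses of the theorem hold with $\alpha=2-1/p$. For $b\ge0$ the function $\psi$ is increasing, so $M=J$.

For $b<0$ and $0<v\le u_0$, use $|1-t^p|\ge|1-t|$ for $t\ge0$, and the fact that $\ln|1-v/u|<0$ for $u>v$. These give
\[
h_\sigma(b_1v^p)\ge\sqrt p\int_0^{1/|b|}\ln\left|1-\frac vu\right|\frac{du}{\sqrt{u(1+bu)}}=0 .
\]
The last integral vanishes because the logarithmic potential of the arcsine density is constant on its interval. So again $M=J$. Evaluating $J=\sqrt p\int_0^{u_0}du/\sqrt{u(1+bu)}$ gives (\ref{explicit}).\done

The constraint in (\ref{M}) cannot be dropped. Take $A=1$ and $\varphi$ proportional to $s^\alpha[(s-\frac12)^2+\eta^2]$, so that the specific growth rate lingers near $\frac12$. For small $\eta$ we have $h_\sigma(\frac12)<0$. The same inequality then holds for every $\rho\le\sigma$ of mass close to $J$, and so $M<J$.

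The quadratic class of [2] is therefore exceptional within the family (\ref{fam}). At $p=1$ the error vanishes for all $N\ge2$, whereas for every $p>1$ it has exact order $N^{-2}$. For example, if $dy/d\tau=b_1y(1-y/K)^p$ with $p>1$, the best error is asymptotic to $p\arccos^2(K^{-1/2})/N^2$.

To summarize, the classes U$N$ with a prescribed carrying capacity approximate every growth curve whose specific growth rate declines. Their worst error is asymptotic to $(\ln K)/N$. The error decreases geometrically exactly when the law is analytic on $[0,A]$, and it is asymptotic to $M^2/(4N^2)$ for the laws of Theorem 3, which saturate as a power of time.

\end{document}
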